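\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F_2}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gram}{Gram}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Flat tori with the same Siegel theta series of degree $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11E45, 58J53; Secondary 11F46, 11H71}

\begin{document}

\begin{abstract}
Witt's two lattices of rank $16$, which give Milnor's isospectral tori, have
the same Siegel theta series in degrees $1,2,3$ and are told apart in degree
$4$. We show that no fixed degree tells all lattices apart. For every
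$k\ge2$ we construct two inequivalent positive definite integral quadratic
forms in $(k+1)^2$ variables which represent every form in $k$ variables
equally often. We also obtain families of $2^{cn^2/k^2}$ such forms in $n$
variables, for large $n$, and pairs of even unimodular lattices of rank
$8(k+1)(2k+3)$ whose theta series agree exactly up to degree $k$. The tool
is a formula for the theta series as an average over a finite group of
translations of a torus, in which the terms that distinguish our lattices
vanish. Among constructions of Sunada type, the growth of our ranks is
optimal up to a logarithmic factor.
\end{abstract}

\maketitle

\section{Introduction}

This article has a parallel in a method of Miatello and Rossetti \cite{MR}. They
write the multiplicities of the Hodge Laplacian of a flat manifold as
averages of equivariant traces on a covering torus. For suitable actions of
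$\Z_2^r$, each term that depends on the action contains a signed sum equal to
zero, and so different quotients have the same spectrum on $p$-forms.

A similar cancellation occurs in a problem on quadratic forms. Let $L$ be a
Euclidean lattice. For a symmetric $k\times k$ matrix $S$, let $N_L(S)$ be
the number of $k$-tuples of vectors of $L$ with Gram matrix $S$. These
numbers are the coefficients of the Siegel theta series of $L$ of degree
$k$. We call $L$ and $L'$ \emph{isospectral in degree $k$} if
$N_L(S)=N_{L'}(S)$ for all such $S$. For $k=1$ this is the usual
isospectrality of flat tori, and the condition becomes stronger as $k$
grows. Witt's example of 1941 \cite{Wi} raises the following question.

\medskip
\noindent\emph{Is there a degree $k$ such that any two lattices isospectral
in degree $k$ are isometric?}
\medskip

We shall prove that there is not, even among even unimodular lattices. We
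first give a formula for the theta series of certain lattices attached to a
pair of binary codes, and deduce from it a criterion for isospectrality in
degree $k$ (Theorem \ref{main}). The criterion only involves the ranks of
the matrices in a linear space over $\F$. In Sections 4 and 5 we use it to
construct the following examples.

\smallskip
-- For $k\ge2$ and every $n\ge(k+1)^2$, two non-isometric integral lattices
of rank $n$ which are isospectral in degree $k$. They belong to an
$n$-parameter family of such pairs of real lattices (Example \ref{square};
the case $k=2$, $n=9$ is written out in Example \ref{nine}).

\smallskip
-- For $k\ge1$ and $n\ge5k+1$, at least $2^{\lfloor n/(5k+1)\rfloor^2-n}$
pairwise non-isometric integral lattices of rank $n$, all isospectral in
degree $k$ (Example \ref{many}).

\smallskip
-- For $k\ge1$, two even unimodular lattices of rank $8(k+1)(2k+3)$ which
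are isospectral in degree $k$ but not in degree $k+1$ (Example \ref{unimod}).
They give doubly even self-dual codes whose weight enumerators agree exactly
up to genus $k$ (Example \ref{codes}).

\smallskip
We also show that a pair of Sunada type, in the sense of Definition
\ref{almost}, must have rank at least of order $k^2/\log k$, and of order
$k^2$ if the group consists of sign changes (Proposition \ref{lower}). We do
not determine the least possible rank of an arbitrary pair (see Remark
\ref{open}).

\medskip
In degree $1$ much is known, and \cite{NRR} is a recent survey. Following
Milnor \cite{Mi}, examples were found in rank $12$ by Kneser \cite{Kn}, in
rank $8$ by Kitaoka \cite{Ki2} and in rank $4$ by Schiemann \cite{Sc1}, who
later proved that there are none in rank $3$ \cite{Sc2}. Examples in higher
degree are scarce. Witt showed that his pair is isospectral in degree $2$.
Igusa \cite{Ig1} and Kneser \cite{Kn} proved this in degree $3$, while in
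degree $4$ the difference of the two series is a nonzero multiple of the
Schottky form \cite{Ig2}. Salvati Manni \cite{SM} obtained related results
in degrees $3$ and $4$ for extremal lattices of ranks $32$ and $48$. We know
of no earlier examples in arbitrarily large degree. The construction
closest to ours is the four-parameter family of Conway and Sloane
\cite{CS1} in rank $4$ and degree $1$, where vectors are matched by changing
the signs of their coordinates.

\section{Preliminaries}

We first recall the theta series and its spectral meaning. For a lattice $L$
and a positive definite real $k\times k$ matrix $Y$, put
$$
\Theta^{(k)}_L(Y)=\sum_{x\in L^k}e^{-\pi\tr(Y\Gram x)}
=\sum_S N_L(S)\,e^{-\pi\tr(YS)},
$$
where $\Gram x=(\langle x_j,x_l\rangle)_{j,l}$. This is the Siegel theta
series at the point $\sqrt{-1}\,Y$. By uniqueness of the Laplace transform,
a series $\sum_Sc_Se^{-\pi\tr(YS)}$ that converges absolutely for all $Y>0$
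determines its coefficients. Thus $L$ and $L'$ are isospectral in degree $k$
if and only if $\Theta^{(k)}_L=\Theta^{(k)}_{L'}$. Considering tuples with
$x_k=0$, one sees that they are then isospectral in all lower degrees. Also,
$\Theta^{(k)}$ is multiplicative under orthogonal sums.

Let $L^*$ be the dual lattice and $T_L=\R^n/L^*$. The characters of $T_L^k$
are indexed by $L^k$. They are joint eigenfunctions of the commuting
operators $-\langle\nabla_j,\nabla_l\rangle$, where $\nabla_j$ is the
gradient in the $j$-th factor, and $N_L(S)$ is the multiplicity of the joint
eigenvalue $4\pi^2S$.

We now describe the lattices to be used. Fix weights $w_1,\dots,w_n>0$ and
give $\R^n$, with standard basis $e_1,\dots,e_n$, the inner product
$$
\langle x,y\rangle=\sum_iw_ix_iy_i .
$$
We write $x\cdot y$ for the ordinary dot product over $\Z$ or $\F$, and
$\bar x\in\F^n$ for the reduction of $x\in\Z^n$. Let $C,D\subset\F^n$ be
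subspaces such that $c\cdot d=0$ for all $c\in C$ and $d\in D$. Put
$$
\Lambda=\{x\in\Z^n:\bar x\in C\},\qquad D^*=\operatorname{Hom}(D,\F).
$$
A homomorphism $\beta\colon\Lambda\to D^*$ will be called \emph{admissible}
if
\begin{equation}\label{adm}
\beta(2y)(d)=\bar y\cdot d\qquad(y\in\Z^n,\ d\in D),
\end{equation}
and we then set $L_\beta=\ker\beta$.

Admissible homomorphisms exist. Choose a basis of $D$ and lift each basis
vector $d$ to $\tilde d\in\Z^n$. For $x\in\Lambda$ the integer
$\tilde d\cdot x$ is even, and we may define $\beta(x)$ on this basis by
$\beta(x)(d)=\frac12\tilde d\cdot x\bmod2$. If $\varphi$ is a bilinear form
on $C\times D$, then
$$
(\beta+\varphi)(x)(d)=\beta(x)(d)+\varphi(\bar x,d)
$$
is again admissible. Since $\Lambda/2\Z^n=C$, every admissible homomorphism
is obtained from $\beta$ in this way, for a unique $\varphi$. We shall view
$\varphi$ as a linear form on $C\otimes D$.

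Coordinatewise multiplication defines a linear map
$$
m\colon C\otimes D\to\F^n,\qquad m(c\otimes d)=(c_1d_1,\dots,c_nd_n).
$$
Its kernel will be denoted by $K$. For $s\in\F^n$, let $\sigma_s$ be the
isometry with $\sigma_se_i=(-1)^{s_i}e_i$, and let $\varphi_s$ be the linear
form $\tau\mapsto s\cdot m(\tau)$. The forms $\varphi_s$ are exactly the
linear forms on $C\otimes D$ that vanish on $K$.

The next proposition will be used in Section 4 to distinguish the lattices
$L_\beta$.

\begin{proposition}\label{prelim}
Let $\beta$ be admissible and let $\varphi$ be a bilinear form on
$C\times D$.
\begin{enumerate}
\item[(i)] One has $4\Z^n\subset L_\beta\subset\Z^n$ and
$[\Z^n:L_\beta]=2^n|D|/|C|$. If $L_{\beta+\varphi}=L_\beta$, then
$\varphi=0$.
\item[(ii)] For $s\in\F^n$ one has $\beta\circ\sigma_s=\beta+\varphi_s$, and
hence $\sigma_sL_\beta=L_{\beta+\varphi_s}$.
\item[(iii)] Suppose that $w_{i+1}>16w_i$ for $1\le i<n$. Then $L_\beta$ and
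$L_{\beta+\varphi}$ are isometric if and only if $\varphi$ vanishes on $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{adm}, $\beta$ vanishes on $4\Z^n$ and maps $2\Z^n$ onto $D^*$.
Therefore $[\Lambda:L_\beta]=|D|$, while $[\Z^n:\Lambda]=2^n/|C|$. It also
follows that $\Lambda=L_\beta+2\Z^n$, so reduction maps $L_\beta$ onto $C$.
If $L_{\beta+\varphi}=L_\beta$, then $\varphi(\bar x,d)=0$ for all
$x\in L_\beta$ and $d\in D$, so $\varphi=0$. This proves (i).

For (ii), write $\sigma_sx=x-2y$ with $y=\sum_{i:s_i=1}x_ie_i$. Then
\eqref{adm} gives
$\beta(\sigma_sx)(d)=\beta(x)(d)+\sum_is_i\bar x_id_i$.

If $\varphi$ vanishes on $K$, then $\varphi=\varphi_s$ for some $s$, and the
two lattices are isometric by (ii). Conversely, let $g$ be a linear isometry
with $gL_\beta=L_{\beta+\varphi}$. By (i), $ge_i\in\frac14\Z^n$. If the
$j$-th coordinate of $ge_i$ were nonzero for some $j>i$, we would have
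$$
w_i=\langle ge_i,ge_i\rangle\ge w_j/16>w_i .
$$
So $g$ preserves the span of $e_1,\dots,e_i$ for each $i$. Since $g$ is an
isometry and the $e_i$ are orthogonal, $ge_i=\pm e_i$. Thus $g=\sigma_s$ for
some $s$, and $\varphi=\varphi_s$ by (i) and (ii).
\end{proof}

\begin{remark}
The group $L_\beta/4\Z^n$ is a code over $\Z/4$ with residue code $C$ and
torsion code $D^\perp$. This description of codes over $\Z/4$, and their
study up to sign changes, are standard (see \cite{CS2}).
\end{remark}

\section{Equivariant theta series of flat tori}

In this section we compute how $\Theta^{(k)}_{L_\beta}$ depends on $\beta$.

Each $d\in D$ defines a character $x\mapsto(-1)^{\beta(x)(d)}$ of $\Lambda$,
that is, a point of the torus $T_\Lambda$. In this way $D$ acts freely on
$T_\Lambda$ by translations, with quotient $T_{L_\beta}$. The covering torus
and the group are independent of $\beta$, and only the action varies.
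Averaging over $D^k$ projects onto the functions on $T_{L_\beta}^k$.
Explicitly, for $x=(x_1,\dots,x_k)\in\Lambda^k$,
$$
|D|^{-k}\sum_{d\in D^k}(-1)^{\sum_j\beta(x_j)(d_j)}=
\begin{cases}1&\text{if }x\in L_\beta^k,\\0&\text{otherwise.}\end{cases}
$$
We sort the tuples $x$ by their reductions. For $c=(c_1,\dots,c_k)\in C^k$
and $d=(d_1,\dots,d_k)\in D^k$, put
\begin{equation}\label{edef}
E_\beta(c,d;Y)=\sum_{\substack{x\in\Lambda^k\\ \bar x_j=c_j\ \forall j}}
(-1)^{\sum_j\beta(x_j)(d_j)}\,e^{-\pi\tr(Y\Gram x)}
\end{equation}
and
$$
\tau(c,d)=\sum_{j=1}^kc_j\otimes d_j\in C\otimes D .
$$
Then $\Theta^{(k)}_{L_\beta}(Y)=|D|^{-k}\sum_{c,d}E_\beta(c,d;Y)$, and
\eqref{edef} shows that
\begin{equation}\label{twist}
E_{\beta+\varphi}(c,d;Y)=(-1)^{\varphi(\tau(c,d))}E_\beta(c,d;Y).
\end{equation}

Now replace each $x_j$ by $\sigma_sx_j$ in \eqref{edef}. This changes
neither the reductions nor the Gram matrix. By Proposition \ref{prelim}(ii)
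and \eqref{twist},
$$
E_\beta(c,d;Y)=E_{\beta+\varphi_s}(c,d;Y)
=(-1)^{s\cdot m(\tau(c,d))}E_\beta(c,d;Y)
$$
for every $s\in\F^n$. Hence $E_\beta(c,d;Y)=0$ unless $\tau(c,d)\in K$.
Finally, recall that the \emph{rank} of a tensor is the least number of
decomposable tensors with that sum. Each $\tau(c,d)$ has rank at most $k$.
We arrive at the following result.

\begin{theorem}\label{main}
Let $\beta$ be admissible and let $\varphi$ be a bilinear form on
$C\times D$. For all weights $w_i>0$ and all $k\ge1$,
\begin{equation}\label{formula}
\Theta^{(k)}_{L_{\beta+\varphi}}(Y)=|D|^{-k}
\sum_{\substack{c\in C^k,\ d\in D^k\\ \tau(c,d)\in K}}
(-1)^{\varphi(\tau(c,d))}\,E_\beta(c,d;Y).
\end{equation}
If $\varphi$ vanishes on every element of $K$ of rank at most $k$, then
$L_\beta$ and $L_{\beta+\varphi}$ are isospectral in degree $k$.
\end{theorem}

\begin{remark}
Formula \eqref{formula} is the counterpart of the multiplicity formula in
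\cite[Theorem 3.1]{MR}. In \cite[Examples 4.1 and 4.2]{MR} the terms that
depend on the action are removed by zeros of Krawtchouk polynomials. Here
they are removed by the classical vanishing of theta constants with odd
characteristic, which is what the sign change above expresses.
\end{remark}

The criterion can also be put in terms of Sunada's method \cite{Su}.

\begin{definition}\label{almost}
Let $G$ be a finite group of linear isometries of $\R^n$ preserving a
lattice $\Lambda_0$, and let $L,L'\subset\Lambda_0$ have finite index. We
say that $L$ and $L'$ are \emph{almost conjugate in degree $k$} under $G$ if
each $G$-orbit in $\Lambda_0^k$ contains as many points of $L^k$ as of
$L'^k$.
\end{definition}

Since the Gram matrix is constant on orbits, such lattices are isospectral
in degree $k$.

\begin{lemma}\label{signs}
Suppose that $\varphi$ vanishes on every element of $K$ of rank at most $k$.
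For each $c\in C^k$ there is $s\in\F^n$ such that $\sigma_s$ maps the tuples
in $L_\beta^k$ with reduction $c$ bijectively onto the tuples in
$L_{\beta+\varphi}^k$ with reduction $c$. Any $s'$ with
$\varphi_{s'}=\varphi_s$ has the same property. In particular, $L_\beta$ and
$L_{\beta+\varphi}$ are almost conjugate in degree $k$ under the group of
sign changes.
\end{lemma}

\begin{proof}
Let $W$ be the span of $c_1,\dots,c_k$. All elements of $W\otimes D$ have
rank at most $k$, so $\varphi$ vanishes on $K\cap(W\otimes D)$. Its
restriction to $W\otimes D$ therefore factors through $m$, and agrees with
that of some $\varphi_s$. For $x\in\Lambda$ with $\bar x\in W$, Proposition
\ref{prelim}(ii) gives
$(\beta+\varphi)(\sigma_sx)=(\beta+\varphi+\varphi_s)(x)=\beta(x)$. The
assertions follow.
\end{proof}

\section{Lattices of small rank isospectral in degree $k$}

Proposition \ref{prelim}(iii) and Theorem \ref{main} reduce our problem to
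finding $C$ and $D$ such that $K$ is nonzero and has no nonzero element of
rank at most $k$. We do this in Example \ref{square} with $n=(k+1)^2$, and
in Example \ref{many} with $K$ of large dimension. We then show that these
ranks cannot be lowered much by a method of this kind.

In the examples of this section the weights are any positive numbers with
$w_{i+1}>16w_i$. The choice $w_i=17^{i-1}$ gives integral lattices. The
codes come from a list of pairs of column vectors
$(u_i,v_i)\in\F^r\times\F^r$, $1\le i\le n$, such that
\begin{equation}\label{list}
\text{the $u_i$ span $\F^r$},\qquad\text{the $v_i$ span $\F^r$},\qquad
\sum_{i=1}^nu_iv_i^t=0 .
\end{equation}
We put
$$
C=\{(u_i\cdot a)_i:a\in\F^r\},\qquad D=\{(v_i\cdot b)_i:b\in\F^r\}.
$$
The third condition in \eqref{list} says that $C$ and $D$ are orthogonal. By
the first two, $a\otimes b\mapsto ab^t$ identifies $C\otimes D$ with the
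space of $r\times r$ matrices, and preserves ranks. With this
identification,
\begin{equation}\label{kernel}
K=\{\tau:u_i^t\,\tau\,v_i=0\text{ for }1\le i\le n\}.
\end{equation}
Appending pairs $(0,0)$ to the list increases $n$ without changing $K$.

\begin{example}\label{square}
\emph{For $k\ge2$ and $n\ge(k+1)^2$ there are two non-isometric integral
lattices of rank $n$ which are isospectral in degree $k$.}

Let $r=k+1\ge3$, and let $\epsilon_1,\dots,\epsilon_r$ be the standard basis
of $\F^r$, with indices taken modulo $r$. The hyperplane
$H_j=\{v:v\cdot\epsilon_j=0\}$ contains the nonzero vector
$\epsilon_{j-1}+\epsilon_{j+1}$. Choose a basis $B_j$ of $H_j$ whose
elements add up to this vector. This is possible because the sum of any
basis is nonzero and $GL(H_j)$ is transitive on nonzero vectors. Put
$f_j=\epsilon_j+\epsilon_{j+1}$, and take the list consisting of
$$
(\epsilon_j,v)\quad(1\le j\le r,\ v\in B_j)
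\qquad\text{and}\qquad
(f_j,f_j)\quad(1\le j\le r).
$$
It has $r(r-1)+r=r^2$ members. The first components span $\F^r$, and so do
the second ones, since $H_1+H_2=\F^r$. Each of the two parts of the list
contributes $\sum_j\epsilon_j(\epsilon_{j-1}+\epsilon_{j+1})^t$ to
$\sum_iu_iv_i^t$, so the total is zero. Thus \eqref{list} holds.

We compute $K$ from \eqref{kernel}. The pairs $(\epsilon_j,v)$ force the
$j$-th row of $\tau$ to vanish on $H_j$, so $\tau$ is diagonal. The pair
$(f_j,f_j)$ then gives $\tau_{jj}=\tau_{j+1,j+1}$. Hence
$$
K=\{0,I_r\}.
$$

Let $\beta$ be admissible and let $\varphi(\tau)=\tau_{11}$. Since $I_r$ has
rank $k+1$, the lattices $L_\beta$ and $L_{\beta+\varphi}$ are isospectral
in degree $k$ by Theorem \ref{main}. Since $\varphi(I_r)=1$, they are not
isometric, by Proposition \ref{prelim}(iii). This settles the case $n=r^2$,
and for larger $n$ we append pairs $(0,0)$. The weights range over an open
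subset of $\R^n$, which gives an $n$-parameter family of pairs.
\end{example}

\begin{example}\label{nine}
For $k=2$ we may take $B_j=\{\epsilon_{j-1},\epsilon_{j+1}\}$. Name the
coordinates of $\Z^9$ as $x_{jl}$ and $y_j$, where $j,l\in\{1,2,3\}$ and
$j\ne l$. For $\varepsilon\in\{0,1\}$, let $L_\varepsilon$ be defined by the
congruences
\begin{gather*}
x_{12}\equiv x_{13},\qquad x_{21}\equiv x_{23},\qquad
x_{31}\equiv x_{32}\pmod2,\\
y_1\equiv x_{21}+x_{31},\qquad y_2\equiv x_{12}+x_{32},\qquad
y_3\equiv x_{13}+x_{23}\pmod2,
\end{gather*}
together with
\begin{align*}
x_{21}+x_{31}+y_2+y_3&\equiv2\varepsilon x_{12}\pmod4,\\
x_{12}+x_{32}+y_1+y_3&\equiv0\pmod4,\\
x_{13}+x_{23}+y_1+y_2&\equiv0\pmod4.
\end{align*}
The restrictions to $L_0$ and $L_1$ of any positive definite diagonal form
represent every binary form equally often. If the diagonal entries are
$1,17,\dots,17^8$, the two restrictions are inequivalent.
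\end{example}

\begin{example}\label{many}
\emph{Let $k\ge1$, $n\ge5k+1$ and $r=\lfloor n/(5k+1)\rfloor$. There are at
least $2^{r^2-n}$ pairwise non-isometric integral lattices of rank $n$, all
isospectral in degree $k$.}

Choose $5kr$ pairs $(u_i,v_i)$ independently and uniformly at random in
$\F^r\times\F^r$. For a fixed matrix $\tau\ne0$ we have $\tau v_i\neq0$ with
probability at least $\frac12$. Hence $u_i^t\tau v_i=0$ with probability at
most $\frac34$. A matrix of rank at most $k$ is the product of an
$r\times k$ and a $k\times r$ matrix, so there are at most $4^{kr}$ of them.
Since
$$
4^{kr}\left(\tfrac34\right)^{5kr}=\left(\tfrac{243}{256}\right)^{kr}<1,
$$
the pairs can be chosen so that no nonzero matrix of rank at most $k$
satisfies all the equations $u_i^t\tau v_i=0$. Applying this to matrices of
rank one, we see that both the $u_i$ and the $v_i$ span $\F^r$.

Write $\sum_iu_iv_i^t=\sum_{j=1}^r\epsilon_jz_j^t$. Append to the list the
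$r$ pairs $(\epsilon_j,z_j)$, and then pairs $(0,0)$ until it has $n$
members. Now \eqref{list} holds, $K$ has no nonzero element of rank at most
$k$, and $\dim K\ge r^2-n$. By Theorem \ref{main}, all the lattices
$L_{\beta+\varphi}$ are isospectral in degree $k$. By Proposition
\ref{prelim}(iii), their isometry classes correspond bijectively to the
restrictions $\varphi|_K$, and there are $2^{\dim K}$ of these.
\end{example}

By Lemma \ref{signs}, all these lattices are almost conjugate in degree $k$.
The next result shows that this forces a nearly quadratic rank. Its proof
adapts to abelian groups the inclusion--exclusion argument of Lov\'asz
\cite{Lo} and M\"uller \cite{Mu} in graph reconstruction.

\begin{proposition}\label{lower}
Let $L,L'\subset\R^n$ be almost conjugate in degree $k\ge1$ under $G$, and
suppose that $L\ne gL'$ for all $g\in G$. Then
$$
|G|>\tfrac12\prod_{i=1}^k(2^i-1)>2^{k(k+1)/2-3}.
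$$
Consequently $2n\log_2(2n)>\frac12k(k+1)-3$. If $G$ consists of sign
changes, then $n>\frac12k(k+1)-3$.
\end{proposition}

\begin{proof}
Put $P=\prod_{i=1}^k(2^i-1)$. The two lattices have the same number of
points in each ball centered at $0$, so they have the same covolume. Hence
no $gL'$ contains $L$. Choose an integer $M\ge1$ with
$M\Lambda_0\subset L\cap L'$, and consider the finite abelian groups
$$
A=L/M\Lambda_0,\qquad B_g=(L\cap gL)/M\Lambda_0,\qquad
B'_g=(L\cap gL')/M\Lambda_0 .
$$
Then $B_1=A$, and each $B_g'$ is a proper subgroup of $A$. For $x\in L^k$,
the number of $g\in G$ with $x\in(gL)^k$ equals $|Gx\cap L^k|$ times the
order of the stabilizer of $x$, and likewise for $L'$. The hypothesis
therefore gives the following identity of indicator functions on $A^k$:
\begin{equation}\label{indicator}
\sum_{g\in G}\mathbf 1_{(B_g)^k}=\sum_{g\in G}\mathbf 1_{(B'_g)^k}.
\end{equation}

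We integrate \eqref{indicator} against a signed measure. For each prime $p$
dividing $|A|$, let $A_p$ be the $p$-part of $A$, and write
$$
f_p(t)=\prod_{i=1}^k\frac{1-p^it}{1-p^i}=\sum_{j=0}^k\alpha_{p,j}\,t^j .
$$
Let $\nu_{p,j}$ be the uniform probability measure on
$A_p^j\times\{0\}^{k-j}\subset A_p^k$. Let $\nu$ be the product, over $p$,
of the signed measures $\sum_j\alpha_{p,j}\nu_{p,j}$. For a subgroup $B$ of
$A$ we have $\nu_{p,j}(B_p^k)=[A_p:B_p]^{-j}$, so
$$
\nu(B^k)=\prod_pf_p\bigl([A_p:B_p]^{-1}\bigr).
$$
Now $f_p(1)=1$ and $f_p(p^{-e})=0$ for $1\le e\le k$, while for $e>k$
$$
|f_p(p^{-e})|\le\prod_{i=1}^k(p^i-1)^{-1}\le 1/P .
$$
Thus $\nu(A^k)=1$, and $|\nu(B^k)|\le1/P$ for every proper subgroup $B$.
From \eqref{indicator} we obtain
$$
1-\frac{|G|-1}{P}\le\frac{|G|}{P},
$$
so $P<2|G|$. The second inequality in the statement holds because
$\prod_{i\ge1}(1-2^{-i})>\frac14$.

A group of sign changes has order at most $2^n$. In general, by Minkowski's
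theorem (see \cite{Se}), the order of a finite subgroup of $GL_n(\Z)$
divides $\prod_pp^{\,\sum_{j\ge0}\lfloor n/(p^j(p-1))\rfloor}$. Since
$n/(p^j(p-1))\le2n/p^{j+1}$, this number divides $(2n)!$, and so
$|G|\le(2n)^{2n}$.
\end{proof}

\section{Even unimodular lattices isospectral in degree $k$}

The lattices of Section 4 have large determinant, whereas those of Witt are
even and unimodular. We now construct examples of the latter kind. The
weights will all be equal, so Proposition \ref{prelim}(iii) does not apply.
Instead we use \eqref{formula} in degree $k+1$, where the terms that
distinguish the two lattices will all have the same sign.

\begin{example}\label{unimod}
\emph{For every $k\ge1$ there are even unimodular lattices $L_0,L_1$ of rank
$8(k+1)(2k+3)$ with $\Theta^{(k)}_{L_0}=\Theta^{(k)}_{L_1}$ and
$\Theta^{(k+1)}_{L_0}\ne\Theta^{(k+1)}_{L_1}$.}

Let $r=k+1$. Each function $\F^{2r}\to\F$ is given by a unique polynomial of
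degree at most one in each of the coordinates $\xi_1,\dots,\xi_{2r}$. Let
$\mathcal P_j$ be the space of functions of total degree at most $j$, so
that $\dim\mathcal P_2=1+r(2r+1)$. Put
$$
Q=\xi_1\xi_2+\xi_3\xi_4+\dots+\xi_{2r-1}\xi_{2r}.
$$

We claim that $0$ and $Q$ are the only elements of $\mathcal P_2$ that
vanish on the zero set of $Q$. Suppose $f$ were another one. Then the
supports of the nonzero functions $f$ and $f+Q$ would partition the support
of $Q$, which has $2^{2r-1}-2^{r-1}$ points. This is impossible, because a
nonzero element of $\mathcal P_2$ has at least $2^{2r-2}$ points in its
support. (This is the minimum weight of the second order Reed--Muller code,
see \cite[Ch.~13]{MS}.)

It follows that the evaluations at the zeros of $Q$ span a subspace of
$\mathcal P_2^*$ of dimension $r(2r+1)$. Selecting a basis among them, we get
a set $X$ of $r(2r+1)$ zeros of $Q$ such that
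\begin{equation}\label{ideal}
\{f\in\mathcal P_2:f|_X=0\}=\{0,Q\}.
\end{equation}

We take $n=8|X|=8(k+1)(2k+3)$, index the coordinates by the pairs
$(p,i)\in X\times\{1,\dots,8\}$, and let all weights be $\frac14$. Let $C=D$
consist of the words $(p,i)\mapsto a(p)$ with $a\in\mathcal P_1$. This code
is orthogonal to itself, and by \eqref{ideal} we may identify it with
$\mathcal P_1$. For $x\in\Lambda$ and $p\in X$, the eight integers $x_{p,i}$
have the same parity, so their sum $t_p(x)$ is even. For
$a,b\in\mathcal P_1$ we define
$$
\beta(x)(b)=\sum_{p\in X}b(p)\,\frac{t_p(x)}2\bmod2,\qquad
\varphi(a,b)=\text{the coefficient of $\xi_1\xi_2$ in $ab$}.
$$
Clearly $\beta$ satisfies \eqref{adm}. For $\varepsilon\in\{0,1\}$, let
$L_\varepsilon=L_{\beta+\varepsilon\varphi}$.

We first check that $L_\varepsilon$ is even and unimodular. It has index
$2^n$ in $\Z^n$ by Proposition \ref{prelim}(i), and $\Z^n$ has covolume
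$2^{-n}$, so $L_\varepsilon$ has covolume $1$. Let $x\in L_\varepsilon$ have
reduction $a\in\mathcal P_1$. If $a(p)=1$, then $\sum_ix_{p,i}^2$ is a sum
of eight odd squares, so $\frac14\sum_ix_{p,i}^2$ is an even integer. If
$a(p)=0$, then $\frac14\sum_ix_{p,i}^2$ is an integer congruent to
$t_p(x)/2$ modulo $2$. Hence $\langle x,x\rangle$ is an integer, and modulo
$2$
$$
\langle x,x\rangle\equiv\beta(x)(1+a)=\varepsilon\,\varphi(a,1+a)=0,
$$
since $a(1+a)=0$. By polarization, $L_\varepsilon$ is also integral.

Next we show isospectrality in degree $k$. By \eqref{ideal}, a tensor
$\tau=\sum_ja_j\otimes b_j$ lies in $K$ if and only if the function
$\sum_ja_jb_j$ equals $0$ or $Q$. In the first case $\varphi(\tau)=0$, and
in the second $\varphi(\tau)=1$. To each $f\in\mathcal P_2$ associate the
bilinear form
$$
(\xi,\eta)\mapsto f(\xi+\eta)+f(\xi)+f(\eta)+f(0).
$$
It depends linearly on $f$. Its rank is at most $2$ when $f$ is a product of
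two elements of $\mathcal P_1$, and is $2r$ when $f=Q$. So $Q$ is not a sum
of $k=r-1$ such products. Thus $\varphi$ vanishes on the elements of $K$ of
rank at most $k$, and Theorem \ref{main} gives
$\Theta^{(k)}_{L_0}=\Theta^{(k)}_{L_1}$.

It remains to compare the series in degree $r$. By \eqref{formula},
$$
\Theta^{(r)}_{L_0}(Y)-\Theta^{(r)}_{L_1}(Y)
=2\,|D|^{-r}\sum_{\substack{a,b\in\mathcal P_1^r\\ \sum_ja_jb_j=Q}}
E_\beta(a,b;Y).
$$
For $\gamma,\delta\in\{0,1\}^r$, define the theta constant
$$
\vartheta[\gamma,\delta](Y)=
\sum_{\substack{z\in\Z^r\\ z\equiv\gamma\bmod2}}
(\sqrt{-1})^{\,\delta\cdot z}\,e^{-\pi z^tYz/4}.
$$
The sum \eqref{edef} factors over the coordinates $(p,i)$, the variable $z$
being the list of the $(p,i)$-coordinates of $x_1,\dots,x_r$. Write
$a(p)=(a_1(p),\dots,a_r(p))\in\{0,1\}^r$, and similarly $b(p)$. We get
\begin{equation}\label{difference}
\Theta^{(r)}_{L_0}-\Theta^{(r)}_{L_1}
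=2\,|D|^{-r}\sum_{\substack{a,b\in\mathcal P_1^r\\ \sum_ja_jb_j=Q}}\
\prod_{p\in X}\vartheta[a(p),b(p)]^8 .
\end{equation}

In every factor of \eqref{difference} we have
$a(p)\cdot b(p)\equiv Q(p)=0\pmod2$. When $\gamma\cdot\delta$ is even, all
the coefficients $(\sqrt{-1})^{\,\delta\cdot z}$ equal $\pm1$, so
$\vartheta[\gamma,\delta](Y)$ is real. Therefore every term in
\eqref{difference} is nonnegative.

Moreover, none of these functions $\vartheta[\gamma,\delta]$ vanishes
identically. Indeed, only $z$ and $-z$ give the same exponential, and they
have the same coefficient. These functions are real analytic on the
connected cone $Y>0$, so a finite product of them does not vanish
identically either. The sum in \eqref{difference} is not empty, as it
contains the term with $a_j=\xi_{2j-1}$ and $b_j=\xi_{2j}$. Hence it is
positive for some $Y$, and $\Theta^{(k+1)}_{L_0}\ne\Theta^{(k+1)}_{L_1}$.
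\end{example}

\begin{remark}
The construction also makes sense for $r=1$, which provides a check on
\eqref{difference}. In that case $L_0$ and $L_1$ are the Niemeier lattices
with root systems $E_8^3$ and $D_8^3$, having $720$ and $336$ roots. We have
$|D|=8$, and the sum consists of six terms, each equal to
$(\theta_2\theta_3\theta_4)^8=256\Delta$. So \eqref{difference} gives
$384\Delta$, as it should.

For general $k$, the difference \eqref{difference} is the restriction of a
nonzero Siegel modular form of degree $k+1$ and weight $4(k+1)(2k+3)$. It is
a cusp form, since the two series agree in degree $k$. It plays for
$L_0,L_1$ the role that the Schottky form plays for Witt's pair.

Adding copies of $E_8$ gives examples in all larger ranks divisible by $8$.
Also, for any $h$, the $h+1$ even unimodular lattices
$L_0^{\oplus j}\oplus L_1^{\oplus(h-j)}$, $0\le j\le h$, are isospectral in
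degree $k$ and have pairwise different theta series in degree $k+1$.
\end{remark}

\begin{example}\label{codes}
The weight enumerator of genus $k$ of a binary code of length $n$ counts the
$k$-tuples of codewords in each orbit of the symmetric group $S_n$.
\emph{For every $k\ge1$ there are two doubly even self-dual codes of length
$8(k+1)(2k+3)$ whose weight enumerators agree in genus $k$ but not in genus
$k+1$.}

In Example \ref{unimod}, the $n$ vectors $\rho=2(e_{p,2i-1}\pm e_{p,2i})$,
with $p\in X$ and $1\le i\le4$, are mutually orthogonal, have norm $2$ and
lie in both lattices. Let $R$ be their integral span. The map
$x\mapsto(\langle x,\rho\rangle\bmod2)_\rho$ identifies $L_\varepsilon/R$
with a binary code $\mathcal C_\varepsilon$, and $L_\varepsilon$ is isometric
to $2^{-1/2}\{y\in\Z^n:\bar y\in\mathcal C_\varepsilon\}$ with the standard
inner product. As $L_\varepsilon$ is even and unimodular,
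$\mathcal C_\varepsilon$ is doubly even and self-dual. Its enumerator of
genus $k+1$ determines $\Theta^{(k+1)}_{L_\varepsilon}$, so the two
enumerators of this genus differ.

The form $\varphi_s$ depends only on the sums $\sum_is_{p,i}$. In Lemma
\ref{signs} we may therefore take $s$ supported on the coordinates $(p,8)$.
Then $\sigma_s$ permutes the vectors $\rho$, and acts on codewords by a
permutation of the coordinates. Since $R\subset2\Z^n$, reduction to $C$ is
defined on $L_\varepsilon/R$, and the bijections of the lemma descend to the
codes. Together they give a bijection from $\mathcal C_0^k$ onto
$\mathcal C_1^k$ that keeps each tuple in its $S_n$-orbit. Hence the
enumerators of genus $k$ agree.
\end{example}

\begin{remark}\label{open}
Let $n(k)$ be the least rank of two non-isometric integral lattices that are
isospectral in degree $k$. Schiemann's theorems \cite{Sc1,Sc2} say that
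$n(1)=4$. Kitaoka \cite{Ki1} showed that an integral lattice of rank
$n\ge2$ is determined by its theta series of degree $n-1$. Together with
Example \ref{square}, this gives
$$
k+2\le n(k)\le(k+1)^2\qquad\text{for all }k\ge1 .
$$
The upper bound is attained for $k=1$, and equals the rank of Witt's pair
for $k=3$. We do not know the order of growth of $n(k)$. By Proposition
\ref{lower}, pairs of rank $o(k^2/\log k)$, if they exist, cannot be almost
conjugate in degree $k$ under any finite group.
\end{remark}

\end{document}
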